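# Shortest Paths in Weighted Disk Graphs in $O(n\log^2 n)$ Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic algorithm that computes an exact shortest path tree in the intersection graph of $n$ disks of arbitrary radii, where each edge is weighted by the distance between the two centers. It uses $O(n\log^2 n)$ time and $O(n\log n)$ space. The best previously established time bound was $O(n\log^4 n)$. The same bounds hold for directed transmission graphs.

## 1. Introduction

Let $P$ be a set of $n$ points in the plane, each $v\in P$ with a radius $r_v>0$. The *weighted disk graph* $G$ has an edge $uv$ of length $|uv|$ whenever $|uv|\le r_u+r_v$. Given a source $s\in P$, we want the distances $d(v)$ from $s$ and a shortest path tree on the reachable vertices.

### Previous results

| Radii | Time | Source |
|---|---|---|
| arbitrary | $O(n\log^6 n)$ expected | Kaplan, Katz, Saban, Sharir [14] |
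| arbitrary | $O(n\log^4 n)$, using the floor function | An, Oh, Xue [1] |
| in $[1,\Psi]$ | $O(n\log^2 n\log\Psi)$ | An, Oh, Xue [1] |
| all equal | $O(n\log^2 n)$ | Wang, Xue [17] |
| all equal | $O(n\log^2 n/\log\log n)$ | Brewer, Wang [4] |

For arbitrary radii, Wang [16] announced $O(n\log^3 n\log\log n)$ expected time. The arXiv version of that paper reports an error that invalidates its main result, the data structure on which this bound rests. Brewer and Wang [6] cite $O(n\log^4 n)$ as the current best bound.

There is an $\Omega(n\log n)$ lower bound in the algebraic decision tree model [7]. It has been matched for the *unweighted* problem [3, 5].

### New result

**Theorem 1.** Single-source shortest paths in a weighted disk graph with $n$ vertices and arbitrary radii can be computed deterministically in $O(n\log^2 n)$ time and $O(n\log n)$ space.

This improves the general bound of [1] by a factor of $\log^2 n$ and removes the dependence on $\Psi$ from its other bound. It also beats the bound announced in [16]. It is within a factor $\log\log n$ of the best bound known for equal radii. The gap to the lower bound remains open. Section 6 extends the theorem to transmission graphs.

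We work in the usual real RAM, with square roots and constant-time operations on algebraic objects of constant complexity. We do not use the floor function.

### Method

We run Dijkstra's algorithm, but a settled vertex does not relax its edges. Instead, a vertex $v$ can issue a *request* to be relaxed by all its neighbors settled so far. There are two new ingredients.

1. **A request costs $O(\log^2 n)$ amortized time** (Section 3). Its answer need not be immediate. It only has to arrive before Dijkstra's clock passes the value of the answer.
2. **Each vertex needs only $O(1)$ requests** (Sections 4 and 5). We schedule them so that one falls strictly between $d(u)$ and $d(v)$, where $u$ is the predecessor of $v$ on a shortest path.

The rebuilding schedule in the first ingredient is in the spirit of Bentley and Saxe [2] and Dobkin and Suri [10]. The second ingredient uses a variant of the $\Theta$-graph [9] and of the cone-based spanners for disk and transmission graphs [13, 15]. We use the spanner only to time requests, so the computed distances are exact.

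## 2. Preliminaries

We assume that the centers are distinct. Among disks with a common center, a largest one meets every disk that the others meet. So we keep only that one, using it as the source if necessary, and restore the others at the end through edges of length zero.

We use one standard result on additively weighted Voronoi diagrams and point location.

**Fact 2** ([12, 11]). Given $m$ points $w$ with real weights $\omega_w$, one can deterministically build, in $O(m\log m)$ time and $O(m)$ space, a structure that returns a point minimizing $\omega_w+|wq|$ for any query point $q$ in $O(\log m)$ time.

A *site* is a disk $u$ together with a real number $a_u$, which will later be $d(u)$. For a query disk $v$ of radius $r_v\ge 0$, define
$$f_u(v)=a_u+|uv|,\qquad e_u=a_u+r_u .$$
We call $e_u$ the *expiry* of $u$. The site $u$ *meets* $v$ if $|uv|\le r_u+r_v$. Equivalently,
$$u\text{ meets }v\iff f_u(v)\le e_u+r_v. \tag{1}$$

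We apply Fact 2 to a set of sites in two ways. With weights $a_u$, it finds a site minimizing $f_u(v)$, which need not meet $v$. With weights $-r_u$, it decides whether any site meets $v$. We call these the *two diagrams* of the set.

The next two lemmas are essentially known [17, 14, 1]. We include their short proofs.

**Lemma 3.** If $y$ meets $v$, $e_x\ge e_y$, and $f_x(v)\le f_y(v)$, then $x$ meets $v$.

*Proof.* We have $f_x(v)\le f_y(v)\le e_y+r_v\le e_x+r_v$. Apply (1). ∎

A *best* site for $v$ in a set is one that minimizes $f_u(v)$ among the sites meeting $v$.

**Lemma 4.** Suppose $m$ sites are appended to a list in nondecreasing order of expiry. Using $O(m\log^2 m)$ total time for the appends and $O(m\log m)$ space, we can at any moment find a best site for a query disk, or report that there is none, in $O(\log^2 m)$ time.

*Proof.* Whenever a dyadic block of list positions becomes full, build its two diagrams. Every contiguous part of the list is a union of $O(\log m)$ full blocks.

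Given $v$, find the first site $y$ that meets $v$. To do so, test the maximal full blocks from left to right and descend in the first one containing such a site. Then minimize $f_x(v)$ over the suffix starting at $y$. Both steps make $O(\log m)$ diagram queries.

The minimizer meets $v$ by Lemma 3. All sites meeting $v$ lie in this suffix, so the minimizer is a best site. ∎

## 3. Deferred relaxation

We maintain a set of sites, each either *live* or *archived*. Order the live sites by expiry, breaking ties by insertion time. Let $E$ be the smallest expiry of a live site, with $E=\infty$ if there is none. There are three operations.

- **Insert$(u)$** adds a live site. We require $e_u$ to be at least the expiry of every archived site.
- **Expire** archives the first live site.
- **Request$(v)$** registers a query disk $v$. Repeated requests for the same disk are treated as separate objects.

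During any operation, the structure may *offer* a site $x$ to a request $v$, provided that $x$ meets $v$. The *value* of this offer is $f_x(v)$.

**Theorem 5.** Given $N$, any online sequence of at most $N$ operations can be processed in $O(N\log^2 N)$ time and $O(N\log N)$ space, with $O(N\log N)$ offers, so that the following holds after every operation:

> (★) If $u$ was inserted before the request $v$ and meets $v$, then either $v$ has received an offer of value at most $f_u(v)$, or $E<f_u(v)$.

### 3.1 The structure

Sites are archived in nondecreasing order of expiry, so we store the archive using Lemma 4.

Let $L=\lfloor\log_2N\rfloor+1$. The live sites are partitioned into groups $S_0,\dots,S_L$, each stored with its diagrams. Pending requests are kept in lists $T_0,\dots,T_L$. All groups and lists start empty. Write $S_{\le j}=S_0\cup\dots\cup S_j$, and define $T_{\le j}$ likewise.

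A request $v$ *probes* $S_j$ by finding a site $x\in S_j$ that minimizes $f_x(v)$. If $x$ meets $v$, it is offered to $v$. Probing an empty group does nothing.

Operation number $i\ge1$ begins as follows.

- **Insert$(u)$:** add $u$ to $S_0$.
- **Expire:** move the site in $S_0$ to the archive. Lemma 6 shows that it is the first live site.
- **Request$(v)$:** offer $v$ its best archived site, if there is one. Let $v$ probe every group, and add $v$ to $T_0$.

The operation ends by calling Rebuild$(k)$, where $2^{k-1}$ is the largest power of two dividing $i$. Thus $1\le k\le L$.

**Rebuild$(k)$**

1. Let $X_k=S_{\le k}$, sorted in the order of live sites. For $0\le j<k$, let $X_j$ be its first $2^j$ sites, or all of them if there are fewer. Put $X_{-1}=\emptyset$.
2. For $0\le j\le k$, set $S_j\leftarrow X_j\setminus X_{j-1}$, and build the diagrams of $S_j$ and of $X_j$.
3. Set $Z\leftarrow T_{\le k}$ and empty $T_0,\dots,T_k$.
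4. For $j=k,k-1,\dots,1$:
   - (a) Every request in $Z$ probes $S_j$.
   - (b) Every request in $Z$ that meets no site of $X_{j-1}$ moves from $Z$ to $T_j$.
   - (c) If now $|Z|\ge 2^{j-1}$, build a temporary structure of Lemma 4 on $X_{j-1}$. Offer each request in $Z$ its best site in $X_{j-1}$. Then *discard* these requests permanently, leaving $Z$ empty.

The threshold in the last iteration is $1$, so $Z$ ends empty. In particular, $T_0$ is empty between operations.

### 3.2 Invariants

**Lemma 6.** After operation $i$, let $\rho_j=i\bmod 2^j$. For every $j$:

1. $S_{\le j}$ contains the first $2^j-\rho_j$ live sites, or all of them if there are fewer.
2. Both $|S_{\le j}|$ and $|T_{\le j}|$ are at most $2^j+\rho_j$.

Moreover, in Rebuild$(k)$, each $X_j$ with $j<k$ is a prefix of the order on *all* live sites.

*Proof.* We use induction on $i$. The case $i=0$ is trivial.

Suppose $j\ge k$. Then $2^j$ does not divide $i$, so $\rho_j$ increases by one. The operation adds one site to $S_0$, removes the first live site, or adds one request to $T_0$. Each of these preserves both statements with the new value of $\rho_j$. Rebuilding leaves $S_{\le j}$ unchanged and does not enlarge $T_{\le j}$.

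Suppose $j<k$, so that $\rho_j=0$. Since $\rho_k=2^{k-1}$, the previous paragraph shows that $X_k$ contains the first $2^{k-1}$ live sites. Hence $S_{\le j}=X_j$ consists of exactly the first $2^j$ live sites, or all of them if there are fewer. Every request placed in $T_{\le j}$ was still in $Z$ after iteration $j+1$. By step (c), there are fewer than $2^j$ such requests. ∎

Call a site *relevant* to a request $v$ if it meets $v$ and was live when the request was made.

**Lemma 7.** Between operations, every request $v\in T_j$ has probed the current version of each group $S_m$ with $m\ge j$. Every site relevant to $v$ lies in one of these groups.

*Proof.* We use induction on the operations. Before rebuilding, an operation changes no group other than $S_0$. All previously pending requests have $j\ge1$, so the statement still holds for them. Rebuild$(k)$ does not affect it for requests with $j>k$.

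Now consider a request placed in $Z$ in step 3. It has probed all current groups of index greater than $k$, and all its relevant sites are live. For an old request this follows from the induction hypothesis, and for a new one from the definition of Request.

If it moves to $T_j$, it has also probed the new groups $S_k,\dots,S_j$. It meets no site of $X_{j-1}=S_{\le j-1}$, so its relevant sites lie in groups of index at least $j$. ∎

### 3.3 Proof of Theorem 5

**Property (★).** If $u$ was already archived when the request $v$ was made, the archive query gave a sufficient offer. So assume that $u$ is relevant to $v$.

*Suppose $v$ is pending.* By Lemma 7, it has probed the current group containing $u$. That probe found a site $x$, still live, with $f_x(v)\le f_u(v)$. If $x$ meets $v$, it was offered. Otherwise (1) gives
$$E\le e_x<f_x(v)-r_v\le f_u(v).$$

*Suppose $v$ was discarded,* in iteration $j$ of some rebuild. We show that it had a sufficient offer by the end of that iteration. As in the proof of Lemma 7, $u$ was live at that moment, and $v$ had probed every group of index at least $j$.

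If $u\in X_{j-1}$, step (c) gave a sufficient offer. Otherwise $u\in S_m$ for some $m\ge j$, and the probe of $S_m$ found a site $x$ with $f_x(v)\le f_u(v)$. If $x$ meets $v$, it was offered and we are done.

Assume that $x$ does not meet $v$. Since $v$ remained in $Z$ after step (b), step (c) offered it some $y\in X_{j-1}$. The set $X_{j-1}$ is a prefix of the live sites, so $e_x\ge e_y$. Lemma 3 now forces $f_y(v)<f_x(v)\le f_u(v)$, so the offer of $y$ was sufficient.

**Cost.** The archive takes $O(N\log^2N)$ time in total. So do the initial probes of all requests.

By the proof of Lemma 6, Rebuild$(k)$ starts with $O(2^k)$ sites and requests. The sizes of the $X_j$ are bounded by a geometric sequence, so steps 1–3 take $O(2^k\log N)$ time. Iteration $j$ starts with $O(2^j)$ requests, so all steps (a) and (b) together make $O(2^k)$ diagram queries. Each value of $k$ occurs $O(N/2^k)$ times. Summing over $k$ gives $O(N\log^2N)$ time and $O(N\log N)$ probes.

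When step (c) discards requests, we have $|X_{j-1}|\le 2^{j-1}\le|Z|$. It therefore takes $O(|Z|\log^2N)$ time, including construction. Each request is discarded at most once, so the total is $O(N\log^2N)$.

There is at most one offer per probe, and at most two further offers per request. The archive and the temporary structure use $O(N\log N)$ space. Everything else uses $O(N)$ space. ∎

## 4. Anchors

Let $K_0=\{(\xi,\eta):|\eta|\le \xi/25\}$. Fix 80 rotated copies of this closed cone that cover the plane. For such a cone $K$, let $\pi_K$ denote scalar projection onto its axis. For $z\in K$,
$$0.99\,|z|\le\pi_K(z)\le|z|.$$

Consider a vertex $v$, a cone $K$, and a threshold
$$h\in\{\,i\,r_v/4: i=0,1,\dots,5\,\}.$$
A *candidate* for $(v,K,h)$ is a neighbor $w$ of $v$ in $G$ with $v-w\in K$ and $\pi_K(v-w)\ge h$. If candidates exist, choose one minimizing $\pi_K(v-w)$ and call it an *anchor of $v$*. Each vertex has at most 480 anchors.

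Let $H$ be the undirected subgraph of $G$ that joins each vertex to its anchors. It has $O(n)$ edges.

### 4.1 Geometry

**Lemma 8.** Let $uv$ be an edge of $G$ with $r_u\ge r_v/2$. Then $v$ has an anchor $w$ such that
$$|uw|\le |uv|-0.9\,|vw|\le r_u .$$
In particular, $w=u$ or $uw$ is an edge of $G$.

*Proof.* Choose $K$ with $v-u\in K$, and put $\gamma=|uv|-r_u\le r_v$. Let $h$ be the smallest nonnegative multiple of $r_v/4$ with $0.9h\ge\gamma$. Then $h\le 5r_v/4$, so $h$ is one of the thresholds.

We first check that $u$ is a candidate for $(v,K,h)$. This is clear if $h=0$. Otherwise $0<\gamma\le r_v$, and
$$h<\tfrac{10}{9}\gamma+\tfrac14r_v\le\gamma+\tfrac{13}{36}r_v,$$
whereas
$$\pi_K(v-u)\ge0.99\,(\gamma+r_v/2)\ge\gamma+0.485\,r_v>h.$$

So the anchor $w$ for $(v,K,h)$ exists, and $p=\pi_K(v-w)$ satisfies $h\le p\le\pi_K(v-u)$. Let $u'$ be the point of the segment $uv$ with $\pi_K(v-u')=p$. Then $|u'v|\ge p$ and $|u'w|\le 2p/25$. Therefore
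$$|uw|\le|uu'|+|u'w|\le|uv|-0.92\,p\le|uv|-0.9\,|vw|.$$
Finally, $0.9|vw|\ge0.9h\ge\gamma$, which is the second inequality. ∎

**Lemma 9.** For every edge $uv$ of $G$, the graph $H$ contains a $u$–$v$ path of length at most $\frac{10}{9}|uv|$.

*Proof.* We use induction on the edges in order of length. By symmetry assume $r_u\ge r_v$, and take $w$ from Lemma 8. If $w=u$, we are done. Otherwise $uw$ is a strictly shorter edge of $G$. Its path in $H$, followed by $wv$, has length at most
$$\tfrac{10}{9}\bigl(|uv|-0.9|vw|\bigr)+|vw|=\tfrac{10}{9}|uv|. \qquad ∎$$

### 4.2 Computing the anchors

We need an additively weighted version of the sweep of Chang, Huang and Tang [8].

**Lemma 10.** Let $W$ be a set of points with real weights $\omega_w$, let $Q$ be a set of query points, and let $m=|W|+|Q|$. In $O(m\log m)$ time and $O(m)$ space we can find, for every $q\in Q$, a point $w\in W$ minimizing $\omega_w+|wq|$ subject to $q-w\in K_0$, or report that there is none.

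*Proof.* We may assume general position by symbolic perturbation. Shift the queries to the right by an infinitesimal, and then perturb all data by much smaller infinitesimals. Since $K_0$ is closed, no relation $q-w\in K_0$ changes. A minimizer after perturbation is also a minimizer before it. Every predicate below involves $O(1)$ inputs, so the overhead is a constant factor.

Put $g_w(q)=\omega_w+|wq|$ if $q-w\in K_0$, and $g_w(q)=\infty$ otherwise. The *owner* of a point $q$ of the plane is the $w$ minimizing $g_w(q)$, with ties broken by a fixed order. If all values are infinite, the owner is $\bot$.

*If $w$ owns $q$, then it owns the whole segment $wq$.* To see this, let $p$ lie on the segment. Then $q-p\in K_0$ and $g_w(q)=g_w(p)+|pq|$. Since $K_0$ is a convex cone, every $w'$ satisfies $g_{w'}(q)\le g_{w'}(p)+|pq|$. So a point $w'$ that beats $w$ at $p$ also beats it at $q$. Similarly, if $\bot$ owns $q$, it owns the horizontal ray going left from $q$.

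Sweep a vertical line from left to right. Store its maximal intervals of constant owner in a balanced search tree. The segments and rays just described extend to the left, and those with different owners are disjoint. Consequently, region boundaries have no vertical pieces. Also, as long as the line passes no point of $W$, each later sequence of owners is a subsequence of each earlier one. Thus new intervals arise only at points of $W$.

The endpoint shared by intervals with owners $a$ and $b$ moves along a boundary curve of the diagram of $\{a,b\}\setminus\{\bot\}$. This curve has $O(1)$ pieces, each contained in a boundary ray of a cone or in the hyperbola $\omega_a+|aq|=\omega_b+|bq|$. Hence we can compute in constant time when the two endpoints of an interval next meet, if they do. We keep these events in a priority queue together with $W$ and $Q$, and handle them as follows.

- **A point $w\in W$.** Locate $w$ in the search tree. If the current owner beats $w$ at the point $w$, then $w$ owns nothing, by the segment property. Otherwise split that interval and insert an interval for $w$, initially bounded by the two rays of $w+K_0$.
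- **Two endpoints meet.** Delete their interval, and merge its neighbors if they have the same owner.
- **A point $q\in Q$.** Locate $q$ and report its owner.

Each event changes $O(1)$ intervals and scheduled meetings. Only $O(|W|)$ intervals are ever created. So there are $O(m)$ events, each taking $O(\log m)$ time. ∎

**Lemma 11.** All anchors can be computed in $O(n\log^2n)$ time and $O(n\log n)$ space.

*Proof.* Treat each cone separately, and rotate the plane so that it is $K_0$. Build a balanced binary tree whose leaves are the points of $P$, sorted by abscissa $\xi$.

Call a node *good for $v$* if its subtree contains a point $w$ with $v-w\in K_0$ and $|vw|-r_w\le r_v$. A batch of such tests at one node is answered by Lemma 10 with weights $-r_w$.

For a pair $(v,h)$, the points with $\xi_w<\xi_v$ and $\xi_w\le \xi_v-h$ form a prefix of the leaves. We need the rightmost good leaf in this prefix. Split each prefix into $O(\log n)$ subtrees and test their roots, using one batch per node for all pairs together.

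Each pair then descends from its rightmost good root, if it has one. At each step it goes to the right child if that child is good, and to the left child otherwise. Processing the tree from top to bottom again requires only one batch per node.

The subtree sizes sum to $O(n\log n)$, and each of the $6n$ pairs takes part in $O(\log n)$ tests. The batches therefore have total size $O(n\log n)$, and Lemma 10 gives the bounds. ∎

## 5. The shortest path algorithm

Anchors will time the requests of $v$ when its predecessor has radius at least $r_v/2$. For smaller predecessors we use a second trigger.

Let $B_v$ be the closed axis-parallel square with center $v$ and side $4r_v/3$. It lies inside the disk of $v$, because $2\sqrt2/3<1$. For an ordered pair $(y,z)$ forming an edge of $H$, let $\sigma(y,z)$ be the vertical segment with midpoint $z$ and length $2|yz|/5$. The definitions give
$$|zv|\le r_v/3\ \text{ and }\ |yz|\le 5r_v/3\quad\Longrightarrow\quad\sigma(y,z)\subseteq B_v, \tag{2}$$
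$$\sigma(y,z)\subseteq B_v\quad\Longrightarrow\quad|zv|\le r_v\ \text{ and }\ |yz|\le 10r_v/3. \tag{3}$$

**Lemma 12.** For $n$ axis-parallel squares, $O(n)$ online queries of the form "report and delete all remaining squares that contain this vertical segment" take $O(n\log^2n)$ total time and $O(n\log n)$ space.

*Proof.* Store the horizontal projections in a segment tree, so that each square is assigned to $O(\log n)$ nodes. At each node, keep its squares in a balanced tree ordered by bottom side, storing the highest top side in every subtree.

A query visits $O(\log n)$ nodes. At each one, consider the squares whose bottom side is not above the lower endpoint of the segment, and find the one with the highest top side in $O(\log n)$ time. If it contains the segment, report it, delete all its copies, and repeat. Each query and each deleted square costs $O(\log^2n)$ time. ∎

### 5.1 Description

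Compute the anchors and $H$, and store the squares $B_v$ using Lemma 12. Initialize the structure of Theorem 5 with $N=492n$.

Every vertex is initially unsettled and has a label $\ell(v)$. Set $\ell(s)=0$. Each neighbor $v$ of $s$ gets label $|sv|$ and parent $s$. All other labels are $\infty$.

Whenever a site $x$ is offered to an unsettled vertex $v$ and $f_x(v)<\ell(v)$, set $\ell(v)\leftarrow f_x(v)$ and make $x$ the parent of $v$.

The algorithm repeatedly processes an outstanding event of smallest time, with ties broken arbitrarily, until none remains. There are three kinds of events.

- **Expiry**, at time $E$ if $E<\infty$. Call Expire.
- **A scheduled request for $v$**, at its scheduled time. Call Request$(v)$.
- **Settling an unsettled vertex $y$**, at time $t=\ell(y)$ if this is finite. Do the following.
  1. Mark $y$ as settled, and call Insert$(y)$ with $a_y=t$.
  2. For each $v$ that has $y$ as an anchor, schedule a request for $v$ at time $t+|yv|/2$.
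  3. For each edge $yz$ of $H$, report and delete the remaining squares that contain $\sigma(y,z)$. For each reported square $B_v$, schedule requests for $v$ at the ten times $t+i\,r_v/2$, where $i=0,\dots,9$.

Every finite label is the length of a path from $s$, so $\ell(v)\ge d(v)$ at all times.

### 5.2 Correctness

**Lemma 13.** Between events, let $t$ be the smallest time of an outstanding event, or $\infty$ if there is none. Then:

- (A) The times of the processed events are nondecreasing and at most $t$.
- (B) Every settled vertex $y$ was settled at time $d(y)$.
- (C) Every vertex $v$ with $d(v)<t$ is settled.

*Proof.* All three statements hold initially. Suppose they hold just before an event of time $t$.

If the event settles $y$, then $t=\ell(y)\ge d(y)\ge t$ by (C), so (B) is preserved. The insertion is legal, since by (A) every archived site has expiry at most $t$. After the event, every label of an unsettled vertex is at least $t$, again by (C). All live expiries and all outstanding request times are also at least $t$. So (A) is preserved.

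It remains to show that, at any moment between events, (A) and (B) imply (C). Suppose not, and let $v$ be an unsettled vertex with the smallest distance, so $d(v)<t$. Every vertex of smaller distance has been settled.

The vertex $v$ is neither $s$ nor a neighbor of $s$, since otherwise it would have an outstanding event at time $d(v)<t$. Take a shortest $s$–$v$ path with the fewest edges, and let $x,u,v$ be its last three vertices. Then $d(v)=d(u)+|uv|$, and $u$ is settled.

**Claim.** A request for $v$ has been scheduled for a time $\tau$ with $d(u)<\tau<d(v)$.

*Case 1: $r_u\ge r_v/2$.* Take the anchor $w$ from Lemma 8. Then
$$d(w)\le d(u)+|uw|\le d(v)-0.9\,|vw|.$$
So $w$ is settled, and step 2 scheduled a request for $v$ at time $\tau=d(w)+|vw|/2<d(v)$.

Since $wv$ is an edge, $d(w)\ge d(v)-|vw|$. Lemma 8 also gives $|vw|\le|uv|/0.9<2|uv|$. Hence
$$\tau\ge d(v)-|vw|/2>d(v)-|uv|=d(u).$$

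*Case 2: $r_u<r_v/2$.* We start with an observation from [1]. By the choice of the path, $xv$ is not an edge. Thus
$$r_x+r_v<|xv|\le |xu|+|uv|\le r_x+r_u+|uv|,$$
so $|uv|>r_v-r_u$. Together with $|uv|\le r_u+r_v$, this gives
$$r_v/2<|uv|<3r_v/2. \tag{4}$$

By Lemma 9, $H$ contains a $u$–$v$ path of length at most $\frac{10}{9}|uv|<5r_v/3$. Let $z$ be its first vertex with $|zv|\le r_v/3$. By (4), $z\ne u$, so $z$ has a predecessor $y$ on this path, and $|yv|>r_v/3$. Therefore
$$d(y)\le d(u)+\tfrac{10}{9}|uv|-|yv|<d(v)+\tfrac16r_v-\tfrac13r_v<d(v).$$
So $y$ is settled. Moreover, $\sigma(y,z)\subseteq B_v$ by (2).

It follows that $B_v$ was deleted when $y$ was settled, or earlier. Let $\sigma(y',z')$ be the segment that caused the deletion. By (A) and (B), this happened at time $t_0=d(y')\le d(y)<d(v)$.

By (3), $z'$ is either $v$ or a neighbor of $v$, and
$$d(v)\le d(y')+|y'z'|+|z'v|<t_0+5r_v.$$
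Let $\tau$ be the last of the ten scheduled times $t_0+i\,r_v/2$ that is smaller than $d(v)$. The last display implies $\tau\ge d(v)-r_v/2$, which exceeds $d(u)$ by (4). This proves the claim.

Since $\tau<t$, this request has already been processed. Since $\tau>d(u)$, statements (A) and (B) show that it came after Insert$(u)$. The site $u$ meets $v$, and $f_u(v)=d(v)$. By (★), either $\ell(v)\le d(v)<t$ or $E<d(v)<t$. In both cases there is an outstanding event earlier than $t$, a contradiction. ∎

At termination $t=\infty$, so every reachable vertex has been settled with its true distance. Unreachable vertices keep the label $\infty$. The parent $x$ of a settled vertex $v\neq s$ satisfies $d(v)=d(x)+|xv|$, so the parent pointers form a shortest path tree.

### 5.3 Running time

Each vertex causes at most one insertion and one expiry. It has at most 480 requests from step 2. It has at most ten from step 3, because its square is deleted at most once. So there are at most $492n=N$ operations.

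By Theorem 5, they take $O(n\log^2n)$ time and produce $O(n\log n)$ offers. Keep the events in a binary heap. Each offer causes at most one key decrease, so all heap operations take $O(n\log^2n)$ time.

Step 3 makes at most two queries per edge of $H$, so Lemma 12 applies. Lemma 11 bounds the preprocessing. Every component uses $O(n\log^2n)$ time and $O(n\log n)$ space. This proves Theorem 1. ∎

## 6. Transmission graphs

The *transmission graph* of $P$ has an arc $u\to v$ of length $|uv|$ whenever $|uv|\le r_u$.

**Theorem 14.** Single-source shortest paths in a weighted transmission graph with arbitrary radii can be computed deterministically in $O(n\log^2n)$ time and $O(n\log n)$ space.

*Proof.* Coincident centers are handled as in Section 2. Give every request radius zero, while sites keep their radii. Then a site $u$ meets a request $v\ne u$ exactly when $u\to v$ is an arc.

Define the anchors of $v$ using in-neighbors and only the threshold $h=0$. Lemma 11 computes them, with the test $|vw|-r_w\le0$.

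For any arc $u\to v$, the vertex $u$ is a candidate in a cone containing $v-u$. The calculation in Lemma 8 gives an anchor $w$ with
$$|uw|\le|uv|-0.9|vw|\le r_u.$$
Thus $w\to v$ is an arc, and either $w=u$ or $u\to w$ is an arc.

Run the algorithm without step 3, giving initial labels to $s$ and its out-neighbors. Case 1 of the claim in Lemma 13 uses only the inequality and the arcs just established, so it now applies to every predecessor. The rest of the proof and the running time analysis are unchanged. ∎

## References

1. S. An, E. Oh, J. Xue. Single-source shortest path problem in weighted disk graphs. SoCG 2025. arXiv:2504.06534.
2. J. L. Bentley, J. B. Saxe. Decomposable searching problems I: static-to-dynamic transformation. *J. Algorithms*, 1980.
3. M. de Berg, S. Cabello. An $O(n\log n)$ algorithm for single-source shortest paths in disk graphs. ESA 2025.
4. B. W. Brewer, H. Wang. An improved algorithm for shortest paths in weighted unit-disk graphs. CCCG 2024. arXiv:2407.03176.
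5. B. W. Brewer, H. Wang. An optimal algorithm for shortest paths in unweighted disk graphs. ESA 2025.
6. B. W. Brewer, H. Wang. Implicit additively weighted geodesic Voronoi diagrams and applications. arXiv:2610.42075, 2026.
7. S. Cabello, M. Jejčič. Shortest paths in intersection graphs of unit disks. *Comput. Geom.*, 2015.
8. M. S. Chang, N. F. Huang, C. Y. Tang. An optimal algorithm for constructing oriented Voronoi diagrams and geographic neighborhood graphs. *Inform. Process. Lett.*, 1990.
9. K. L. Clarkson. Approximation algorithms for shortest path motion planning. STOC 1987.
10. D. Dobkin, S. Suri. Maintenance of geometric extrema. *J. ACM*, 1991.
11. H. Edelsbrunner, L. J. Guibas, J. Stolfi. Optimal point location in a monotone subdivision. *SIAM J. Comput.*, 1986.
12. S. Fortune. A sweepline algorithm for Voronoi diagrams. *Algorithmica*, 1987.
13. M. Fürer, S. P. Kasiviswanathan. Spanners for geometric intersection graphs. arXiv:cs/0605029.
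14. H. Kaplan, M. J. Katz, R. Saban, M. Sharir. The unweighted and weighted reverse shortest path problem for disk graphs. ESA 2023. arXiv:2307.14663.
15. H. Kaplan, W. Mulzer, L. Roditty, P. Seiferth. Spanners for directed transmission graphs. *SIAM J. Comput.*, 2018.
16. H. Wang. Dynamic 3D convex hulls revisited and applications. SODA 2026. arXiv:2602.18653, with a notice of error.
17. H. Wang, J. Xue. Near-optimal algorithms for shortest paths in weighted unit-disk graphs. *Discrete Comput. Geom.*, 2020.
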